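\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
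\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\divisor}{div}

\title[On the index of log canonical singularities]{On the index of log canonical singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We consider Shokurov's index conjecture at points of minimal log discrepancy zero. (1) We disprove it in every characteristic $p>0$ and every dimension $\geq 3$, and also in mixed characteristic: all powers of $p$ occur as Cartier indices. (2) We deduce that local complements are unbounded in each fixed characteristic $p>0$. (3) We prove the corrected form of the theorem of Ishii and Fujino on threefolds. For large $p$ the index is at most $66$ at an isolated log canonical centre, and otherwise it is $1$, $2$, $3$, $4$ or $6$ times a power of $p$.
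\end{quote}

\tableofcontents

\section{Introduction}

Let $x$ be a closed point of a log canonical variety $X$. The \emph{index} $\ind_x(X)$ is the least $m>0$ such that $mK_X$ is Cartier at $x$. Shokurov's index conjecture predicts that it is bounded in terms of $\dim X$ when $x$ is a log canonical centre, that is, when the minimal log discrepancy at $x$ is zero. This is a local case of his conjecture on the boundedness of complements \cite{Sho00}. For surfaces the index is $1$, $2$, $3$, $4$ or $6$. For complex threefolds the conjecture was proved by Ishii \cite{Ish00} at isolated singularities, and by Fujino \cite{Fuj01} in general: the index $m$ satisfies $\varphi(m)\leq 20$, hence $m\leq 66$, and $m\in\{1,2,3,4,6\}$ if $x$ lies on a larger log canonical centre. Here $\varphi$ is Euler's function. The hypothesis on $x$ cannot be dropped \cite[Example 5.1]{Fuj01}, nor replaced by the requirement that the minimal log discrepancy equals one \cite{NS26}.

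Much of the birational geometry of threefolds is now known in large characteristic, including the boundedness of complements for projective threefolds of Fano type \cite{Jia26}. In this paper we settle the local index problem in positive characteristic. The conjecture turns out to be false for every prime.

\begin{introtheorem}[Theorem \ref{thm:unbounded}]\label{intro:unbounded}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq 3$ and $e\geq 1$. There is an $n$-dimensional log canonical variety $X$ over $k$ with a closed point $x$ such that
$$x\text{ is a log canonical centre of }X\quad\text{and}\quad \ind_x(X)=p^e.$$
There are also such $n$-dimensional schemes that are flat and of finite type over the ring of Witt vectors $W(k)$.
\end{introtheorem}

We start from a free quotient of (elliptic curve)$\times$(curve) by $\bZ/p^e$. It is an elliptic surface $S$ with a wild fibre $p^eF$, and a comparison of log canonical divisors along the quotient map shows that $K_S+F$ has order $p^e$ near $F$. We then blow up points of $F$ and take a cone with respect to a line bundle that contracts the strict transform of $F$. This turns $F$ into a log canonical place, and the order of $K_S+F$ into a Cartier index.

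Such elliptic surfaces are classical, see Katsura and Ueno \cite{KU85}. The closest earlier construction is due to Arvidsson, Bernasconi and Patakfalvi \cite[\S 5]{ABP23}, who take relative cones over elliptic surfaces with wild fibres and compute their local cohomology. On their threefolds the only log canonical centre is a curve, so the index conjecture does not apply to any closed point. The two new ingredients here are the contraction of the fibre and the use of the order of $K_S+F$.

\bigskip
An \emph{$N$-complement} of $X$, near a point or near a fibre of a contraction, is an effective $\bQ$-divisor $B$ such that $(X,B)$ is log canonical and $N(K_X+B)\sim 0$ on a neighbourhood of that point or fibre. In characteristic zero, a surface that has some complement has one with bounded $N$ \cite{Sho00, CHX24}. Shokurov already warns in \cite{Sho00} that positive characteristic is less well-behaved. Our examples show that there is no bound even after fixing $p$.

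\begin{introtheorem}[Corollary \ref{cor:complements}]\label{intro:complements}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $e\geq 1$.
\begin{enumerate}
\item There is a log canonical threefold singularity over $k$ that has an $N$-complement only if $p^e$ divides $N$.
\item There is a smooth elliptic surface $S\to C$ over $k$, and a fibre near which $K_S\sim_\bQ 0$, such that $S$ has an $N$-complement near this fibre only if $2N\geq p^e$.
\end{enumerate}
\end{introtheorem}

In Theorem \ref{intro:unbounded} the index is a power of $p$, and $x$ lies on one-dimensional log canonical centres. For threefolds in large characteristic, both features are forced.

\begin{introtheorem}[Theorem \ref{thm:bounds}]\label{intro:bounds}
There is an absolute constant $p_0$ with the following property. Let $X$ be a log canonical threefold over an algebraically closed field of characteristic $p>5$, and let $x\in X$ be a closed point which is a log canonical centre.
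\begin{enumerate}
\item If $x$ lies on another log canonical centre, then $\ind_x(X)=rp^e$ with $r\in\{1,2,3,4,6\}$ and $e\geq 0$.
\item If $x$ lies on no other log canonical centre and $p>p_0$, then $\ind_x(X)$ is prime to $p$ and $\varphi(\ind_x(X))\leq 20$. In particular $\ind_x(X)\leq 66$.
\end{enumerate}
\end{introtheorem}

For the prime-to-$p$ part of the index we follow the strategy of Ishii and Fujino, in the language of $\bP^1$-links and residues of \cite[Chapter 4]{Kol13} (see \cite{FW20, Pos21} for positive characteristic). To exclude the factor $p$ at an isolated centre, we extract a $p^e$-th root of a pluricanonical form on the exceptional divisor of a dlt modification. We then lift this root to the threefold, using Kawakami's vanishing theorem for log Calabi--Yau surfaces \cite{Kaw22}.

\bigskip
Section \ref{sec:prelim} contains a lemma on wild ramification and the results that we quote. In Section \ref{sec:examples} we construct the examples and prove Theorems \ref{intro:unbounded} and \ref{intro:complements}; this part does not use the Minimal Model Program. Theorem \ref{intro:bounds} is proved in Section \ref{sec:bounds}.

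\begin{remark}
We do not determine which products $rp^e$ with $r>1$ and $e>0$ occur, and the constant $p_0$ is not explicit. Our examples are local and not of Fano type. They do not bear on the index of projective Calabi--Yau varieties, nor on complements of varieties of Fano type.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item For singularities of pairs we follow \cite{KM98, Kol13}. An \emph{lc place} of a log canonical (lc) pair is a divisor over it with log discrepancy zero, and its image is an \emph{lc centre}.
\item The \emph{standard coefficients} are $1$ and the numbers $1-1/m$ for $m\geq 1$.
\item A \emph{base ring} $R$ is either the local ring of a smooth $k$-curve at a closed point, or $W(k)$. Canonical divisors of $R$-schemes are taken relative to $R$. In the first case $\omega_{R/k}$ is trivial, so we get the usual canonical class.
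\end{enumerate}

\subsection{Wild ramification}
Let $K'/K$ be a totally ramified finite separable extension of discretely valued fields. We write $\delta(K'/K)$ for the valuation in $K'$ of the different, and put
$$d(K'/K)=\delta(K'/K)-[K':K]+1.$$
This number vanishes for tame extensions. Transitivity of the different gives
\begin{equation}\label{eqn:transitivity}
d(K''/K)=d(K''/K')+[K'':K']\cdot d(K'/K).
\end{equation}

\begin{lemma}\label{lemma:ramification}
Let $R$ be a base ring with fraction field $K$, and let $q=p^e$ with $e\geq 1$. There is a totally ramified cyclic extension $K'/K$ of degree $q$ such that $d(K'/K)$ is prime to $p$. If $R$ has characteristic $p$, we can arrange that $d(K'/K)\equiv -1 \pmod q$.
\end{lemma}
\begin{proof}
Let $t\in R$ be a uniformizer. The equation $y^p-y=t^{-1}$ defines a totally ramified cyclic extension $K_1/K$ of degree $p$ with ramification break $1$; for $R=W(k)$ see \cite[IV, \S 2, Exercise 5]{Ser79}. It is contained in a cyclic extension $K'/K$ of degree $q$. In characteristic $p$, we take the Artin--Schreier--Witt extension given by the Witt vector $(t^{-1},0,\dots,0)$ of length $e$. For $R=W(k)$, the field $K$ has cohomological dimension $\leq 1$ by Lang's theorem, so $H^1(K,\bZ/q)\to H^1(K,\bZ/p)$ is surjective. In both cases the inertia subgroup of $G=\Gal(K'/K)$ surjects onto $\Gal(K_1/K)$, so it equals $G$.

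Let $u\in K'$ be a uniformizer, and set $i(\sigma)=v_{K'}(\sigma u-u)-1$ for $1\neq \sigma\in G$. By Hilbert's formula for the different,
$$d(K'/K)=\sum_{\sigma\neq 1}i(\sigma).$$
The integers $i(\sigma)$ are congruent to each other modulo $p$ \cite[IV, \S 2, Proposition 11]{Ser79}. By Herbrand's theorem the smallest of them is the break of $K_1/K$, which is $1$. Hence $d(K'/K)\equiv q-1\equiv -1\pmod p$.

In characteristic $p$, replace $t^{-1}$ by $t^{-s}$ in the Witt vector, with $s>0$ prime to $p$. On completions, this amounts to a base change of the previous extension along a tame extension of degree $s$. Applying \eqref{eqn:transitivity} to the two resulting towers, we see that $d$ gets multiplied by $s$. We choose $s$ so that $sd\equiv -1\pmod q$.
\end{proof}

\subsection{Threefolds and log Calabi--Yau surfaces}\label{sec:facts}
The results in this subsection are needed only in Section \ref{sec:bounds}. We assume that $p>5$.

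Let $X$ be an lc threefold. For a $\bQ$-factorial dlt pair that is projective and birational over $X$, we can run a terminating MMP over $X$ \cite{Bir16, Wal18}. In particular $X$ has a \emph{dlt modification} $f\colon (Y,\Delta)\to X$. This means that $f$ is projective and birational, $Y$ is $\bQ$-factorial, $\Delta$ is the reduced exceptional divisor, $(Y,\Delta)$ is dlt and $K_Y+\Delta=f^*K_X$.

The lc centres of $(Y,\Delta)$ are the irreducible components of intersections of components of $\Delta$. We call them \emph{strata}, and replace them by their normalizations when doing adjunction. The pair is snc at the generic point of each stratum, and the lc places of $X$ are the monomial divisorial valuations at these points. Iterated adjunction gives a boundary $\Delta_Z$ with standard coefficients on each stratum $Z$. The components of $\lfloor\Delta_Z\rfloor$ lie over strata, and $(Z,\Delta_Z)$ is klt if $Z$ is minimal. See \cite[\S\S 2.1, 4.1, 4.2]{Kol13} and \cite[\S 4]{Bir16}.

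Let $\theta$ be a generator of $\omega_X^{[m]}$. As a rational $m$-canonical form on $Y$ it has divisor $-m\Delta$. Its iterated Poincar\'e residue along a stratum $Z$ is a rational $m$-canonical form $\theta_Z$, well-defined up to sign, and
\begin{equation}\label{eqn:residue}
\divisor(\theta_Z)=-m\Delta_Z.
\end{equation}
If $Z$ is a point then $\theta_Z\in k^\times$.

Two strata $Z_1,Z_2$ over a closed point $x\in X$ are \emph{directly $\bP^1$-linked} if they lie in a stratum $V$ over $x$ such that $(V,\Delta_V)$ is crepant birational to a pair with a $\bP^1$-fibration, on which $Z_1$ and $Z_2$ become two disjoint sections with coefficient one. Being \emph{$\bP^1$-linked} is the equivalence relation that this generates.

\begin{fact}[{\cite[Corollary 1.6]{FW20}}]\label{fact:links}
Suppose that the closed point $x\in X$ is an lc centre. Then the minimal elements among the strata $Z$ with $x\in f(Z)$ all lie over $x$, and they are $\bP^1$-linked to each other.
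\end{fact}

\begin{fact}[{\cite{ABL22, BK23}; see also \cite[Lemma 3.6]{Jia26}}]\label{fact:restriction}
Let $Y$ be a $\bQ$-factorial threefold and $S$ a prime divisor such that $(Y,S)$ is plt. Then $Y$ is Cohen--Macaulay and $S$ is normal. For every Weil divisor $D$ on $Y$ there is an exact sequence
$$0\to \sO_Y(D-S)\to\sO_Y(D)\to\sO_S(D_S)\to 0,$$
where $D_S$ is a Weil divisor such that $D_S\sim_\bQ D|_S-\Xi$ for some $0\leq \Xi\leq \Diff_S(0)$.
\end{fact}

\begin{fact}\label{fact:surfaces}
There are integers $p_0>5$ and $0<I\leq p_0$ such that the following holds for $p>p_0$. Let $(S,B)$ be a projective lc surface pair with standard coefficients and $K_S+B\equiv 0$.
\begin{enumerate}
\item \cite[Theorem 3.5]{Jia26} We have $I(K_S+B)\sim 0$.
\item \cite[main theorem]{Kaw22} Let $\Theta$ be a $\bQ$-divisor with $\Supp\Theta\subseteq \Supp B$ and $\lfloor\Theta\rfloor=0$. If $D$ is a Weil divisor and $D-(K_S+\Theta)$ is nef and big, then $H^i(S,\sO_S(D))=0$ for $i>0$.
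\end{enumerate}
\end{fact}

\section{Singularities of large index}\label{sec:examples}

In this section $p$ is arbitrary and $q=p^e$ with $e\geq 1$.

\subsection{Wild quotients}

\begin{construction}\label{construction:quotient}
We choose a base ring $R$ with fraction field $K$, an abelian variety $J$ over $K$, and a point $P\in J(K)$ of order $q$, in one of two ways.
\begin{enumerate}
\item[(a)] \emph{Good reduction.} Let $E$ be an ordinary elliptic curve over $k$. If $R$ has characteristic $p$, let $\sE=E\times_k\Spec R$. If $R=W(k)$, let $\sE$ be the canonical lift of $E$. In both cases $\sE[q]\cong\mu_q\times\bZ/q$. Given $n\geq 3$, let $J$ be the generic fibre of $\sE^{n-2}$, and choose $P$ so that its reduction also has order $q$.
\item[(b)] \emph{Multiplicative reduction.} Here $n=3$. We take an elliptic curve $J$ which, over the completion of $K$, is the Tate curve with parameter $\tau^q$ for a uniformizer $\tau$, and we let $P$ be the class of $\tau$. For $R=W(k)$ we may use $\tau=p$. In characteristic $p$ we use $y^2+xy=x^3+t^q$, whose Tate parameter has valuation $q$ and lies in $\bF_p[[t^q]]$. The torsion point $P$ is defined over a finite extension $K$ of $k(t)$ inside $k((t))$, and we put $R=K\cap k[[t]]$.
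\end{enumerate}
Let $K'/K$ be an extension given by Lemma \ref{lemma:ramification}, and let $R'\subset K'$ be the valuation ring. In case (a) let $T=\sE^{n-2}\times_R\Spec R'$. In case (b) let $T$ be the minimal regular model of $J_{K'}$ over $R'$. The Galois group of $K'/K$ and the translation by $P$ both act on the $R$-scheme $T$, and they commute because $P$ is $K$-rational. We let a generator of $G=\bZ/q$ act as the composite of this translation with a generator of the Galois group, and we put
$$S=T/G.$$
Let $F$ be the reduced special fibre of $S\to\Spec R$.
\end{construction}

\begin{proposition}\label{prop:wild_fibre}
With these notations:
\begin{enumerate}
\item $S$ is regular and integral of dimension $n-1$. It is flat and projective over $R$, and $H^0(S,\sO_S)=R$.
\item The special fibre is $qF$. In case (a) $F$ is smooth, and in case (b) it is a cycle of $q$ smooth rational curves.
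\item The class of $F$ has order $q$ in $\Pic(S)$, and $K_S+F\sim d(K'/K)\cdot F$. In particular $K_S+F$ has order $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first check that $G$ acts freely. The fixed locus of an element is proper over $R$, so it suffices to look at the special fibre $T_0$ of $T\to\Spec R'$. In case (a) the Galois group acts trivially on $T_0$, so $G$ acts on it through the translation by a point of order $q$. In case (b), $T_0$ is a cycle of $q^2$ smooth rational curves. Under the Tate uniformization, the valuation of $K'$ indexes its components cyclically by $\bZ/q^2$. The Galois group preserves each component, while $P$ shifts the index by $v_{K'}(\tau)=q$. So a non-trivial element of $G$ shifts the index by some $j$ with $2\leq j\leq q^2-2$. It thus sends each component to a disjoint one, and has no fixed point.

Therefore $T\to S$ is finite \'etale, and (1) follows from the corresponding properties of $T$ over $R'$. The pullback of $F$ is $T_0$, and a uniformizer of $R$ has divisor $qT_0$ on $T$. As $F=T_0/G$, we obtain (2).

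If $jF$ is the divisor of a rational function, this function is invertible on the generic fibre of $S$. So it lies in $K^\times$, and $q$ divides $j$. Hence $F$ has order $q$.

Let $\eta$ be a generator of the $R$-module of invariant top-degree forms on the N\'eron model of $J$. Since $J$ has semistable reduction, $\eta$ generates $\omega_{T/R'}$. We have $\omega_{T/R}=\omega_{T/R'}\otimes\omega_{R'/R}$, and $\omega_{R'/R}$ is the inverse different. So, as a rational section of $\omega_{T/R}$, the form $\eta$ has divisor $\delta(K'/K)\cdot T_0$. It is translation-invariant and defined over $K$, hence $G$-invariant. Descending it along the \'etale map $T\to S$ gives $K_S\sim\delta(K'/K)\cdot F$. Thus
$$K_S+F\sim (d(K'/K)+q)\cdot F\sim d(K'/K)\cdot F.$$
The last assertion holds because $d(K'/K)$ is prime to $p$.
\end{proof}

\begin{example}
For $e=1$ and $n=3$, we may take for $S$ the quotient of $E\times\bP^1$ by $(z,y)\mapsto (z+P,y+1)$, localized along the fibre $y=\infty$. Then $K_S\sim (2p-2)F$ and $K_S+F\sim -F$.
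\end{example}

\subsection{Cones}
The next proposition converts the order of $K_S+F$ into the index of a singularity without boundary.

\begin{proposition}\label{prop:cone}
Let $R$ be a base ring, and let $S$ be a regular integral scheme of dimension $n-1\geq 2$, flat and projective over $R$, with $H^0(S,\sO_S)=R$. Assume that its reduced special fibre $F$ is smooth, or that $n=3$ and $F$ is snc. Assume also that $K_S+F$ has finite order $m$ in $\Pic(S)$.

Then there is an $n$-dimensional affine lc scheme $X$, flat and of finite type over $R$, with a $k$-point $x$ which is an lc centre and satisfies $\ind_x(X)=m$.
\end{proposition}
\begin{proof}
\textsc{The blow-up.} Choose a very ample line bundle $\sL$ on $S$ such that $\sL(-F)$ is also very ample. Applying Bertini's theorem over $k$ and lifting a hyperplane to $R$, we find $H\in|\sL|$ which meets $F$ transversally, and only in the smooth locus of $F$. Let $\pi\colon S'\to S$ be the blow-up of the regular codimension two subscheme $H\cap F$, and let $H',F'$ be the strict transforms. Then $S'$ is regular, $F'\cong F$, the divisors $H'$ and $F'$ are disjoint, and
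\begin{equation}\label{eqn:blowup}
K_{S'}+F'=\pi^*(K_S+F).
\end{equation}
Consider the line bundle
$$\sM=\sO_{S'}(H')\cong \pi^*(\sL(-F))\otimes\sO_{S'}(F').$$
Let $h$ be its section with divisor $H'$. Let $\sigma_0,\dots,\sigma_l$ be sections of $\sL(-F)$ that embed $S$ into $\bP^l_R$, and let $s_i\in H^0(S',\sM)$ be the product of $\pi^*\sigma_i$ with the equation of $F'$. The common zero locus of the $s_i$ is $F'$, so $h,s_0,\dots,s_l$ generate $\sM$. The morphism $S'\setminus F'\to S$ is affine, since locally it is a chart of the blow-up. Hence each open set $\{s_i\neq 0\}\subset S'$ is affine.

\textsc{The contraction.} Let
$$\rho\colon Y=\Spec_{S'}\bigoplus_{j\geq 0}\sM^j\longrightarrow S',\qquad g\colon Y\longrightarrow X=\Spec\bigoplus_{j\geq 0}H^0(S',\sM^j).$$
The generating sections embed $Y$ as a closed subscheme of $S'\times_R\bA^{l+2}_R$, and $X$ is the Stein factorization of the projection $Y\to\bA^{l+2}_R$. So $g$ is projective, and $X$ is normal, flat and of finite type over $R$. Let $S_0\subset Y$ be the zero section, and set
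$$D=\rho^{-1}(F'),\qquad \Delta=S_0+D.$$
Then $Y$ is regular and $\Delta$ is snc.

The locus in $Y$ where the function $s_i$ does not vanish is a $\mathbb{G}_m$-torsor over $\{s_i\neq 0\}\subset S'$. It is therefore affine, and $g$ maps it isomorphically onto $\{s_i\neq 0\}\subset X$. These loci cover $Y\setminus\Delta$, so $g$ induces an isomorphism $Y\setminus \Delta\cong X\setminus g(\Delta)$. The image $g(S_0)$ is the vertex section $\Spec R\subset X$. Since $F'$ is connected, reduced and projective, and $h$ trivializes $\sM|_{F'}$, we have $H^0(D,\sO_D)=k[h]$. So $g(D)$ is a curve in the special fibre. Thus $g(\Delta)$ has codimension $n-1\geq 2$, and $g$ is a log resolution with reduced exceptional divisor $\Delta$. Let $x$ be the closed point of the vertex section.

\textsc{Discrepancies and index.} We have $\omega_{Y/S'}\cong\rho^*\sM$ and $\sO_Y(S_0)\cong\rho^*\sM^{-1}$. Together with \eqref{eqn:blowup}, this gives
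\begin{equation}\label{eqn:log_canonical_class}
K_Y+\Delta\sim\rho^*\pi^*(K_S+F).
\end{equation}
Hence $m(K_Y+\Delta)$ is the divisor of a rational function. Pushing forward, we see that $mK_X$ is the divisor of the same function on $X$. So $mK_X$ is Cartier and
$$K_Y+\Delta=g^*K_X.$$
As $(Y,\Delta)$ is snc, $X$ is lc. The components of $S_0\cap D$ are lc centres of $(Y,\Delta)$ that are mapped to $x$, so $x$ is an lc centre of $X$.

Finally, suppose that $jK_X$ is principal on an open neighbourhood $U$ of $x$. Since $R$ is local, $U$ contains the vertex section, and so $S_0\subset g^{-1}(U)$. Restricting \eqref{eqn:log_canonical_class} to $S_0\cong S'$ gives $j\pi^*(K_S+F)\sim 0$. By the projection formula $j(K_S+F)\sim 0$, so $m$ divides $j$.
\end{proof}

\begin{theorem}\label{thm:unbounded}
For all $n\geq 3$ and $e\geq 1$ there is an $n$-dimensional lc variety $X$ over $k$, with a closed point $x$ which is an lc centre and satisfies $\ind_x(X)=p^e$. The same holds with $X$ an $n$-dimensional scheme that is flat and of finite type over $W(k)$.
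\end{theorem}
\begin{proof}
By Proposition \ref{prop:wild_fibre}, we can apply Proposition \ref{prop:cone} with $m=p^e$ to the scheme $S$ of Construction \ref{construction:quotient}. If $R$ is the local ring of a curve, we spread $X$ out over a small affine open subset of that curve. This does not change the local ring at $x$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The normal bundle of $F$ is trivial, because $G$ acts trivially on the cotangent space of $R'$. By \eqref{eqn:log_canonical_class}, $K_Y+\Delta$ is therefore a Cartier divisor which is trivial on the reduced fibre $g^{-1}(x)_{\mathrm{red}}$. The index is seen only on thickenings of this fibre.
\item In case (b) the divisor $\Delta$ has triple points over $x$. So the index is unbounded also when the dual complex has maximal dimension. For complex threefolds of this type it is at most $2$ \cite{Ish00, Fuj01}.
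\end{enumerate}
\end{remark}

\subsection{Complements}

\begin{corollary}\label{cor:complements}
Let $q=p^e$.
\begin{enumerate}
\item Let $x\in X$ be as in Theorem \ref{thm:unbounded}. Then $X$ has an $N$-complement near $x$ if and only if $q$ divides $N$.
\item Let $S$ be given by Construction \ref{construction:quotient} with $n=3$, with $R$ of characteristic $p$, and with $d(K'/K)\equiv -1\pmod q$. Then $qK_S\sim 0$, but $S$ has no $N$-complement near $F$ with $2N<q$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) An $N$-complement $B$ is effective and $\bQ$-Cartier. As $(X,B)$ is lc and $X$ has an lc place centred at $x$, we must have $x\notin\Supp B$. So $NK_X$ is Cartier at $x$. Conversely, if $q$ divides $N$ we can take $B=0$.

(2) We have $qK_S\sim 0$ by Proposition \ref{prop:wild_fibre}. The only open neighbourhood of $F$ is $S$ itself. An $N$-complement $B$ has degree zero on the generic fibre, so $B=(1-j/N)F$ for an integer $0\leq j\leq N$. Then
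$$0\sim N(K_S+B)=N(K_S+F)-jF\sim -(N+j)F.$$
Thus $q$ divides $N+j$, and $0<N+j\leq 2N$.
\end{proof}

Spreading out $S$ gives the surface of Theorem \ref{intro:complements}.

\begin{remark}
The same surfaces show that the effective canonical bundle formula of \cite{PS09} has no analogue in a fixed characteristic $p>0$. The discriminant of $S\to\Spec R$ has coefficient $1-1/q$, so its pullback is $(q-1)F$. The difference $K_S-(q-1)F\sim K_S+F$ has order $q$. So its $N$-th multiple is linearly equivalent to the pullback of an integral divisor only when $q$ divides $N$.
\end{remark}

\section{Bounds for threefolds}\label{sec:bounds}

In this section $p>5$, and $X$ is an affine lc threefold over $k$ with a closed point $x$ which is an lc centre. We shrink $X$ around $x$ whenever convenient. Given a dlt modification, a \emph{minimal stratum over $x$} is one of the strata in Fact \ref{fact:links}. They all have the same dimension.

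\subsection{Automorphisms and residues}
Here we assume that $\omega_X^{[q]}$ has a generator $\theta$, where $q=p^e$ and $e\geq 0$. We fix a dlt modification $f\colon (Y,\Delta)\to X$. The next two lemmas are versions of the invariance of the Poincar\'e residue from \cite[Chapter 4]{Kol13}. We give the proofs, since we need them for the odd exponent $q$.

\begin{lemma}\label{lemma:link}
If $Z_1,Z_2$ are minimal strata over $x$, there is a $k$-isomorphism $k(Z_1)\cong k(Z_2)$ which sends $\theta_{Z_1}$ to $\pm\theta_{Z_2}$.
\end{lemma}
\begin{proof}
By Fact \ref{fact:links} we may assume that $Z_1$ and $Z_2$ are directly linked in a stratum $V$. Let $L$ be the function field of the base of the $\bP^1$-fibration, so that $k(Z_1)\cong L\cong k(Z_2)$. Choose a coordinate $z$ on the generic fibre $\bP^1_L$ for which the two sections are $0$ and $\infty$. By \eqref{eqn:residue} the boundary on $\bP^1_L$ has degree two, so it consists of these two points. It follows that $\theta_V=(dz/z)^{q}\otimes\xi$ for a rational $q$-canonical form $\xi$ on the base. Its residues along the two sections are $\pm\xi$.
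\end{proof}

\begin{lemma}\label{lemma:automorphism}
Let $\sigma$ be a $k$-automorphism of $X$ fixing $x$, such that $\sigma^*\theta=\zeta\theta$ with $\zeta\in k^\times$. Let $Z$ be a minimal stratum over $x$, of codimension $c\geq 2$. Then there are a minimal stratum $Z'$ over $x$ and a $k$-isomorphism $k(Z')\cong k(Z)$ which sends $\theta_{Z'}$ to $\pm\zeta\theta_Z$.
\end{lemma}
\begin{proof}
As $\sigma$ need not act on $Y$, we argue with valuations. Let $z_1,\dots,z_c\in\sO_{Y,Z}$ be equations of the components of $\Delta$ containing $Z$. For $\alpha\in\bR_{\geq 0}^c$ let $v_\alpha$ be the monomial valuation with $v_\alpha(z_i)=\alpha_i$. Its value on a fixed function is continuous in $\alpha$.

Fix $\alpha$ with $\bQ$-linearly independent entries, and approximate it by positive rational vectors $\alpha^{(j)}$. Each $v_{\alpha^{(j)}}\circ\sigma^*$ is proportional to an lc place centred at $x$, so it is monomial at a stratum over $x$. Passing to a subsequence, we may assume that this stratum $Z'$ does not depend on $j$. By continuity $v_\alpha\circ\sigma^*$ is monomial at $Z'$. Its value group has rank $c$, so $Z'$ has codimension at least $c$. Hence $Z'$ is a minimal stratum over $x$, of codimension exactly $c$. If $z_1',\dots,z_c'$ are the equations of $\Delta$ at $Z'$, then the numbers $v_\alpha(\sigma^*z_i')$ form a basis of the value group $\bigoplus_i\bZ\alpha_i$. The residue fields of the two valuations are $k(Z')$ and $k(Z)$, so $\sigma^*$ induces an isomorphism $\bar\sigma\colon k(Z')\to k(Z)$.

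Suppose that $c=2$. Choose $y\in\sO_{Y,Z}$ and $y'\in\sO_{Y,Z'}$ whose residues $\bar y$ and $\bar y'$ are separating transcendence bases, and put
$$\Omega=\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge dy,\qquad \Omega'=\frac{dz'_1}{z'_1}\wedge\frac{dz'_2}{z'_2}\wedge dy'.$$
Write $\widehat{\sO}_{Y,Z}=k(Z)[[z_1,z_2]]$, with a coefficient field that contains $k(y)$. The derivations $z_i\partial_{z_i}$ and $\partial_y$ act termwise on power series. Hence, if a rational function $\psi$ has leading term $a z_1^{m_1}z_2^{m_2}$ for $v_\alpha$, then
$$\frac{z_i\partial_{z_i}\psi}{\psi}\equiv m_i,\qquad \frac{\partial_y\psi}{\psi}\equiv\frac{\partial_y a}{a}$$
modulo the maximal ideal of $v_\alpha$. The exponents of $\sigma^*z_1',\sigma^*z_2'$ form a matrix in $\GL_2(\bZ)$, and those of $\sigma^*y'$ are zero. So the Jacobian matrix is block triangular modulo the maximal ideal, and $\sigma^*\Omega'=w\,\Omega$ where $w$ is a $v_\alpha$-unit with residue $\pm d(\bar\sigma\bar y')/d\bar y$.

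Now write $\theta=u\,\Omega^q=u'\,\Omega'^q$, where $u$ and $u'$ are units at $Z$ and $Z'$ respectively. The relation $\sigma^*\theta=\zeta\theta$ reads $\sigma^*(u')w^q=\zeta u$. Passing to the residue field gives $\bar\sigma(\theta_{Z'})=\pm\zeta\theta_Z$. If $c=3$, the same computation applies with three coordinates $z_i$ and without $y$.
\end{proof}

\begin{proposition}\label{prop:character}
Let $\sigma$ be a $k$-automorphism of $X$ fixing $x$, such that $\sigma^*\theta=\zeta\theta$ with $\zeta\in k^\times$. Let $Z$ be a minimal stratum over $x$.
\begin{enumerate}
\item If $\dim Z\leq 1$, then $\zeta$ has order $1$, $2$, $3$, $4$ or $6$.
\item If $\dim Z=2$, then $x$ lies on no other lc centre. If moreover $q=1$, and $\sigma$ and $\zeta$ both have order $r$ prime to $p$, then $\varphi(r)\leq 20$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemmas \ref{lemma:link} and \ref{lemma:automorphism}, there is a $k$-automorphism $\gamma$ of $k(Z)$ such that $\gamma(\theta_Z)=\pm\zeta\theta_Z$. If $Z$ is a point, we get $\zeta=\pm 1$.

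If $Z$ is a curve, then $(Z,\Delta_Z)$ is klt with standard coefficients and $\deg(K_Z+\Delta_Z)=0$. If $\Delta_Z\neq 0$, its denominators are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. This is impossible, because $q\Delta_Z$ is integral by \eqref{eqn:residue} and $p>5$. So $Z$ has genus one, and $\theta_Z=\eta^q$ for a regular $1$-form $\eta$. As $p>3$, we have $\gamma(\eta)=\lambda\eta$ with $\lambda\in\mu_4\cup\mu_6$. Therefore $\zeta=\pm\lambda^q\in\mu_4\cup\mu_6$.

(2) A divisor is $\bP^1$-linked only to itself. So by Fact \ref{fact:links}, $Z$ is the only stratum whose image contains $x$. This proves the first claim, and shows that $Z$ is the only lc place centred at $x$. Hence $\sigma$ acts on $k(Z)$, and it multiplies $\theta_Z$ by $\zeta$.

Let $q=1$. As $(Z,\Delta_Z)$ is klt, \eqref{eqn:residue} gives $\Delta_Z=0$ and $K_Z\sim 0$. So $Z$ has Du Val singularities, and its minimal resolution $\tilde Z$ has trivial canonical bundle. Since $p>3$, it is a K3 or an abelian surface, and $\sigma$ acts biregularly on it. The $W(k)$-module $\Lambda=H^2_{\mathrm{crys}}(\tilde Z/W(k))$ is free of rank at most $22$, and $\Lambda/p\Lambda=H^2_{\mathrm{dR}}(\tilde Z)$ contains $H^0(\tilde Z,\omega_{\tilde Z})$. The eigenvalues of $\sigma$ on $\Lambda$ are $r$-th roots of unity. One of them reduces to $\zeta$, so it is primitive. The characteristic polynomial has integer coefficients: this follows from the Lefschetz formula for a K3 surface, and from $\Lambda=\bigwedge^2H^1_{\mathrm{crys}}$ for an abelian surface. It is thus divisible by the $r$-th cyclotomic polynomial. It also has the root $1$, coming from an invariant ample class. Hence $\varphi(r)\leq 21$, and $\varphi(r)$ is even for $r>2$.
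\end{proof}

\subsection{Isolated log canonical centres}
In this subsection we assume that $X\setminus\{x\}$ is klt. We first choose a dlt modification with some positivity.

\begin{lemma}\label{lemma:good_model}
There are a dlt modification $f\colon(Y,\Delta)\to X$ and an effective Weil divisor $A$ on $Y$ such that:
\begin{enumerate}
\item $\Supp A=\Supp\Delta=f^{-1}(x)$;
\item $-A$ is $f$-nef, and its restriction to every positive-dimensional stratum is big.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{KW21} there is a projective log resolution $V\to X$ with an exceptional divisor $A_V=\sum c_iE_i$ such that $-A_V$ is very ample. Here $E=\sum E_i$ is the whole reduced exceptional divisor, and all $c_i$ are positive by the negativity lemma \cite[Lemma 3.39]{KM98}. Let $a_i\geq 0$ be the log discrepancy of $E_i$. Take a general $H\in|-A_V|$, so that $E+H$ is snc, and a rational number $0<t<1$ such that $a_i>tc_i$ whenever $a_i>0$. We have
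$$K_V+E+tH\equiv_X\sum (a_i-tc_i)E_i.$$
Run an MMP for this divisor over $X$, and let $(Y,\Delta+tH_Y)$ be the resulting $\bQ$-factorial dlt minimal model. By the negativity lemma, the divisors $E_i$ that survive on $Y$ satisfy $a_i\leq tc_i$, hence $a_i=0$. So $(Y,\Delta)\to X$ is a dlt modification. If $A$ is the transform of $A_V$, then $-tA\equiv_X K_Y+\Delta+tH_Y$ is nef.

Since $x$ is the only lc centre of $X$, the divisor $\Delta$ is non-zero and lies over $x$. By \cite[Lemma 3.39(2)]{KM98}, $\Supp A$ contains the whole fibre $f^{-1}(x)$. This proves (1).

A stratum $Z$ of $\Delta$ is also an lc centre of $(Y,\Delta+tH_Y)$. Log discrepancies strictly increase over the locus modified by the MMP, so $Y\dashrightarrow V$ is an isomorphism at the generic point of $Z$. Let $m>0$ be such that $mA$ is Cartier. The sections of the very ample divisor $-mA_V$ give sections of $-mA$, whose restrictions map $Z$ birationally onto its image. Thus $-A|_Z$ is big.
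\end{proof}

The next proof filters $\omega_Y$ by divisorial sheaves, a method that is used for klt singularities in \cite{HW19, BK23}.

\begin{proposition}\label{prop:vanishing}
Let $f\colon Y\to X$ be as in Lemma \ref{lemma:good_model}. If $p>p_0$, then $(R^1f_*\omega_Y)_x=0$.
\end{proposition}
\begin{proof}
Write $A=\sum c_iE_i$, where now the $E_i$ are the components of $\Delta$. List the pairs $(l/c_i,E_i)$, for all $i$ and all integers $l\geq 1$, as a sequence $(t_j,S_j)_{j\geq 0}$ with $t_j$ non-decreasing. Put
$$N_j=S_0+\dots+S_{j-1},\qquad B_j=t_jA-N_j,$$
with $N_0=0$. The coefficient of $E_i$ in $N_j$ counts all the integers $l\geq 1$ with $l<t_jc_i$, and none with $l>t_jc_i$. So $0\leq B_j\leq\Delta$, and $S_j$ has coefficient $1$ in $B_j$. Moreover, every positive integral multiple of $A$ appears among the $N_j$.

Fix $j$, and write $S=S_j$ and $D=K_Y-N_j=K_Y+B_j-t_jA$. The pair $(Y,S)$ is plt. By Fact \ref{fact:restriction},
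$$\sO_Y(K_Y-N_j)/\sO_Y(K_Y-N_{j+1})\cong\sO_S(D_S),\qquad D_S\sim_\bQ K_S+\Theta+L,$$
where $L=-t_jA|_S$ and $\Theta=\Diff_S(B_j-S)-\Xi$. As $0\leq\Xi\leq\Diff_S(0)$, we have $0\leq\Theta\leq\Delta_S$. The divisor $L$ is nef and big. The components of $\lfloor\Theta\rfloor$ are strata, so $L$ has positive degree on each of them. Therefore $L+\epsilon\lfloor\Theta\rfloor$ is nef and big for a small rational $\epsilon>0$. The pair $(S,\Delta_S)$ is projective and lc, it has standard coefficients, and $K_S+\Delta_S\equiv 0$. So Fact \ref{fact:surfaces}(2), applied to $\Theta-\epsilon\lfloor\Theta\rfloor$, gives $H^1(S,\sO_S(D_S))=0$.

By induction on $j$, we obtain $H^1(Y,\omega_Y\otimes\sO_{mA})=0$ whenever $m>0$ and $mA$ is Cartier. Since $\Supp A=f^{-1}(x)$, the theorem on formal functions gives the result.
\end{proof}

\begin{proposition}\label{prop:Gorenstein}
Assume that $X\setminus\{x\}$ is klt and that $p>p_0$. If $\ind_x(X)$ is a power of $p$, then $K_X$ is Cartier at $x$.
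\end{proposition}
\begin{proof}
Let $q=\ind_x(X)$, let $\theta$ generate $\omega_X^{[q]}$, and let $f\colon(Y,\Delta)\to X$ be as in Lemma \ref{lemma:good_model}. As $Y$ is Cohen--Macaulay, we have the residue sequence
\begin{equation}\label{eqn:residue_sequence}
0\to\omega_Y\to\omega_Y(\Delta)\to\omega_\Delta\to 0.
\end{equation}
We construct a non-zero global section of $\omega_\Delta$.

Let $S$ be a component of $\Delta$, and define $\theta_S$ using the $q$-th tensor power of the residue map of \eqref{eqn:residue_sequence}. We have $q(K_S+\Delta_S)\sim 0$ by \eqref{eqn:residue}, and $I(K_S+\Delta_S)\sim 0$ by Fact \ref{fact:surfaces}(1). Since $I$ and $q$ are coprime, $\Delta_S$ is integral and $K_S+\Delta_S\sim 0$. As $S$ is projective, it follows that $\theta_S=\eta_S^q$ for a rational $2$-form $\eta_S$ with divisor $-\Delta_S$.

Let $C\subset S\cap S'$ be a double curve of $\Delta$. The two iterated residues of $\theta$ along $C$ differ by $(-1)^q$, so
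$$(\mathrm{Res}_C\,\eta_S)^q=(-\mathrm{Res}_C\,\eta_{S'})^q.$$
Taking $q$-th powers is injective in characteristic $p$, hence $\mathrm{Res}_C\,\eta_S=-\mathrm{Res}_C\,\eta_{S'}$. The forms $\eta_S$ have only simple poles along the double curves, and $\Delta$ is a normal crossing surface outside a finite set. So the $\eta_S$ define a section of $\omega_\Delta$ outside a finite set. It extends to $\Delta$ because $\omega_\Delta$ is $S_2$.

By Proposition \ref{prop:vanishing}, after shrinking $X$ this section lifts to
$$\eta\in H^0(Y,\omega_Y(\Delta))\subseteq H^0(X,\omega_X).$$
Write $\eta^q=u\theta$ with $u\in H^0(X,\sO_X)$. Both $\eta^q$ and $\theta$ have a pole of order exactly $q$ along $S$. So $f^*u$ does not vanish along $S$, which means that $u(x)\neq 0$. Hence the divisor of $\eta$ on $X$ is zero near $x$.
\end{proof}

\subsection{The index}
We return to an arbitrary closed lc centre $x\in X$.

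\begin{theorem}\label{thm:bounds}
Let $p>5$, and write $\ind_x(X)=rq$ where $q$ is a power of $p$ and $r$ is prime to $p$.
\begin{enumerate}
\item If $x$ lies on another lc centre, then $r\in\{1,2,3,4,6\}$.
\item If $x$ lies on no other lc centre and $p>p_0$, then $q=1$ and $\varphi(r)\leq 20$. In particular $\ind_x(X)\leq 66$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $rqK_X\sim 0$. Consider the cyclic cover
$$X'=\Spec_X\bigoplus_{i=0}^{r-1}\sO_X(-iqK_X)\longrightarrow X$$
associated with a trivialization. It is Galois with group $\mu_r$ and \'etale in codimension one, and $X'$ is normal. As $qK_X$ has index exactly $r$ at $x$, there is a single point $x'$ above $x$. By construction $\omega_{X'}^{[q]}$ has a generator $\theta$ such that $\sigma^*\theta=\zeta\theta$, where $\sigma$ generates the Galois group and $\zeta$ is a primitive $r$-th root of unity.

The cover is Galois of degree prime to $p$, so it is tame along every divisorial valuation. Hence log discrepancies get multiplied by ramification indices \cite[2.42--2.43]{Kol13}. Thus $X'$ is lc, and its lc places are exactly the extensions of the lc places of $X$. In particular $x'$ is an lc centre, and it lies on another lc centre if and only if $x$ does.

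In case (1), Proposition \ref{prop:character}(2) shows that the minimal strata over $x'$ have dimension at most one. So $r\in\{1,2,3,4,6\}$ by Proposition \ref{prop:character}(1).

In case (2), we may assume that $X'\setminus\{x'\}$ is klt. By Proposition \ref{prop:Gorenstein}, $K_{X'}$ is Cartier at $x'$. Taking the norm of a local equation shows that $rK_X$ is Cartier at $x$, so $q=1$. Both cases of Proposition \ref{prop:character} now give $\varphi(r)\leq 20$, and the largest integer with this property is $66$.
\end{proof}

\end{document}
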